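\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title{Hodge-Riemann relations, Nef vector bundles and a Lefschetz theorem for submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a submanifold of codimension $e$, with normal bundle $N$, in a compact K\"ahler manifold $X$. Suppose that the ideal sheaf of $Z$ becomes nef after a twist by a real $(1,1)$-class $t$, and that $c_1(N)-(e-1)t$ is K\"ahler. We prove that, outside the middle degree, the rational cohomology of $Z$ is generated by that of $X$ and the Chern classes of $Z$. The submanifold need not be a zero locus. The constant $e-1$ is optimal, and the statement is false with finite coefficients. It is a case of a theorem on nef vector bundles on the blow-up, which also contains the rational Lefschetz and Sommese theorems for smooth zero loci. The proof compares the Hodge-Riemann relations on $Z$ and on the blow-up. We give applications to projective manifolds, Fano blow-ups and degeneracy loci.
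\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and $Z\subset X$ is a closed submanifold of pure dimension $d\geq1$ and codimension $e\geq1$, with normal bundle $N$. There are two classical situations in which the restriction map
\[H^i(X,\Q)\rightarrow H^i(Z,\Q)\]
is an isomorphism.
\begin{itemize}
\item[(1)] (Lefschetz, Sommese \cite{So}) $Z$ is the zero locus of a section of an ample vector bundle of rank $e$, and $i<d$.
\item[(2)] (Barth \cite{B}) $X=\P^n$ and $i\leq d-e$.
\end{itemize}
The first statement has the best possible range, but it requires a special presentation of $Z$. So do its extensions to degeneracy loci by Fulton-Lazarsfeld \cite{FL} and Debarre \cite{D}. The second statement requires no presentation, but it misses the $e-1$ degrees just below the middle.

In situation (1) the class $[Z]$ satisfies the hard Lefschetz theorem and the Hodge-Riemann relation on $X$. Beginning with Bloch-Gieseker \cite{BG}, it has been found that these properties persist for Chern classes of positive vector bundles having no sections \cite{RT,LuZ}. Y. Lin \cite{Lin} proved them for the top Chern class of a K\"ahler vector bundle multiplied by K\"ahler classes, extending the theorem of Dinh-Nguyen \cite{DN}. Further Hodge-Riemann relations, for Schur classes of nef bundles, are due to Larson-Stapledon \cite{LS} and Li-Zheng \cite{LiZ}.

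In this paper we go in the other direction. We show that the Hodge-Riemann relations for top Chern classes imply a Lefschetz theorem, in the full range $i<d$, for submanifolds which need not be zero loci.

Let $\pi:Y\rightarrow X$ be the blow-up along $Z$, with exceptional divisor $D$. For $t\in H^{1,1}(X,\R)$ we say that $\I_Z\tw{t}$ is \emph{nef} if $\pi^*t-[D]$ is nef. This holds, for instance, if $t=c_1(L)$ and $\I_Z\otimes L$ is globally generated.

\begin{theorem}\label{thm:ideal}
Suppose that $\I_Z\tw{t}$ is nef, and put
\[\zeta=c_1(N)-(e-1)\,t|_Z\in H^{1,1}(Z,\R).\]
\begin{itemize}
\item[(1)] If $\zeta$ is K\"ahler, then for every $i\neq d$ the space $H^i(Z,\Q)$ lies in the subalgebra generated by the image of $H^*(X,\Q)$ and the Chern classes of $Z$.
\item[(2)] If $\zeta$ is big, then $H^{p,0}(X)\rightarrow H^{p,0}(Z)$ is surjective for every $p<d$.
\end{itemize}
\end{theorem}

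\begin{remark}
For all $d,e\geq2$ the constant $e-1$ cannot be lowered (example \ref{ex:sharp}). The Chern classes of $Z$ cannot be omitted (example \ref{ex:segre}). The hypotheses of (1) hold for an Enriques surface in a quadric fourfold (example \ref{ex:reye}), so the theorem is false with $\Z/2$-coefficients. It therefore cannot follow from a bound on the homotopy dimension of $X\setminus Z$, which is how the theorems of Lefschetz and Sommese are proved.
\end{remark}

For $X=\P^n$ the criterion involves only the canonical class and the degrees of the equations. Hypotheses of this kind are known to control coherent cohomology \cite{BEL}, and a threshold of the same form occurs in linkage theory \cite{HU}.

\begin{corollary}\label{cor:proj}
Let $Z\subset\P^n$ be cut out, as a scheme, by any number of hypersurfaces of degree at most $t$. Suppose that $K_Z\otimes\O(n+1-(e-1)t)$ is ample. Then for $i\neq d$ the space $H^i(Z,\Q)$ is spanned by monomials in the hyperplane class and the Chern classes of $Z$. In particular it vanishes if $i$ is odd, and it is algebraic if $i$ is even.
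\end{corollary}

The number $e-1$ is also the discrepancy of $D$. This gives a restriction on the centers of Fano blow-ups, in every dimension and codimension.

\begin{corollary}\label{cor:fano}
Suppose that $X$ is projective, $Z$ is connected, $e\geq2$, and $Y$ is Fano.
\begin{itemize}
\item[(1)] If $K_Z$ is nef, the conclusion of theorem \ref{thm:ideal}(1) holds.
\item[(2)] If $Z$ is not uniruled, then $H^{p,0}(Z)=0$ for $0<p<d$.
\end{itemize}
In particular $Z$ is neither an abelian variety of dimension at least $2$ nor a hyperk\"ahler manifold of dimension at least $4$.
\end{corollary}

We now state the general theorem. Let $\rho:D\rightarrow Z$ be the projection and let $h=-[D]|_D$, so that $H^*(D)$ is a free $H^*(Z)$-module with basis $1,h,\dots,h^{e-1}$. For a twisted vector bundle $E$ of rank $r$ on $Y$, define
\[\zeta(E)=-\rho_*\big(h\cdot c_r(E|_D)\big)\in H^{r-e+2,r-e+2}(Z,\R).\]
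Let $R(E)\subset H^*(Z)$ be the subalgebra generated by the image of $H^*(X)$, the Chern classes of $N$, and the coefficients of the Chern classes of $E|_D$ in the above basis.

\begin{theorem}\label{thm:main}
Let $E$ be a nef twisted vector bundle of rank $e-1$ on $Y$.
\begin{itemize}
\item[(1)] If $\zeta(E)$ is K\"ahler, then $H^i(Z)\subset R(E)$ for every $i\neq d$.
\item[(2)] If $\zeta(E)$ is big, then $H^{p,0}(X)\rightarrow H^{p,0}(Z)$ is surjective for every $p<d$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:ideal} is the case where $E$ is a twist of a trivial bundle. Another choice of $E$ gives a result on degeneracy loci. The theorems of \cite{FL,D} assume that $\mathrm{Hom}(A,B)$ is ample. In the following statement only the kernel and the cokernel of the map are subject to a positivity condition.

\begin{theorem}\label{thm:deg}
Let $\phi:A\rightarrow B$ be a map of vector bundles on $X$ with $\rk B=\rk A+e-1$, whose maximal minors generate $\I_Z$. Let $L$ be the line bundle $\ker(\phi|_Z)$. Suppose that, for some $t\in H^{1,1}(X,\R)$, the twisted sheaf $(\coker\phi)\tw{t}$ is nef and $-c_1(L)-t|_Z$ is K\"ahler. Then for $i\neq d$ the space $H^i(Z,\Q)$ lies in the subalgebra generated by the image of $H^*(X,\Q)$ and $c_1(L)$.
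\end{theorem}

Taking $A=\O_X$ and $B$ ample recovers statement (1) above for transverse sections (remark \ref{rem:sommese}).

Bundles of larger rank give results in smaller ranges.

\begin{theorem}\label{thm:range}
Let $0\leq s<d$, and let $E$ be a nef twisted vector bundle of rank $e-1+s$ on $Y$ such that $\zeta(E)$ is a product of $s+1$ K\"ahler classes. Let $S\subset H^*(Z)$ be a bigraded subalgebra which contains $R(E)$ and on which the Poincar\'e pairing is nondegenerate. Then $H^i(Z)\subset S$ for every $i<d-s$.
\end{theorem}

\begin{corollary}\label{cor:range}
Let $Z\subset\P^n$ with $n\geq4e$, let $H$ be the hyperplane class, and let $t$ be a real number such that $\I_Z\tw{tH}$ is nef. Define real numbers $\sigma_k$ by $c(N\tw{-tH})^{-1}=\sum_{k=0}^d\sigma_kH^k$. If $0\leq s<d$ and $\sigma_{s+1}<t\sigma_s$, then $H^i(\P^n,\Q)\rightarrow H^i(Z,\Q)$ is an isomorphism for $i<d-s$.
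\end{corollary}

The values $s=0,\dots,e-2$ give a numerical criterion for each degree between the ranges of Barth and Lefschetz.

\subsection{Outline}
The model is the classical proof, by the Hodge index theorem, that two curves of positive self-intersection on a surface must meet. This is the case $d=e=1$ of theorem \ref{thm:main}.

Suppose for a moment that $E$ has a section with smooth zero locus $M\subset Y$. Then $M$ has dimension $d+1$, and the divisor $M\cap D$ maps to $Z$. The class $\zeta(E)$ is the push-forward of its normal class. So the hypothesis of theorem \ref{thm:main} says that $Z$ behaves like a divisor with ample normal bundle in $M$. In general there is no such $M$, but the Hodge-Riemann relation for $c_{e-1}(E)$ takes its place.

Let $w$ be a K\"ahler class on $X$ and let $j:D\rightarrow Y$ be the inclusion. For $b\in H^{p,q}(Z)$ with $p+q+k+1=d$, the class $x=j_*\rho^*b$ has bidegree $(p+1,q+1)$, and
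\begin{equation}\label{eq:basic}
\int_Yx\bar x\cdot c_{e-1}(E)\,\pi^*w^k=\int_Zb\bar b\cdot\zeta(E)\,w^k.
\end{equation}
The Hodge-Riemann signs in bidegrees $(p,q)$ and $(p+1,q+1)$ are opposite. So $b$ and $x$ should not both be primitive unless $b=0$. The proof makes this precise in two steps.
\begin{itemize}
\item Step 1 (section 3): although $\pi^*w$ is only nef, the left side of (\ref{eq:basic}) has the expected sign when $b$ satisfies suitable linear conditions.
\item Step 2 (section 4): if $R(E)$ misses a class below the middle degree, then a top degree element of its orthogonal complement gives a nonzero primitive $b$ satisfying these conditions.
\end{itemize}
The applications are derived in section 5, and section 6 contains the examples.

Hartshorne \cite{H} already used the hard Lefschetz theorem to prove Barth's theorem. Our comparison of signs was suggested by the lemma of Saito and Guill\'en-Navarro Aznar on Hodge-Lefschetz modules with a differential \cite{GN}. The approximation of primitive classes in step 1 follows an idea of de Cataldo-Migliorini \cite{dCM}.

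\subsection{Notations}
Cohomology has complex coefficients unless stated otherwise. We write $\iota:Z\rightarrow X$ and $j:D\rightarrow Y$ for the inclusions, and we often omit restrictions from the notation. If $e=1$, then $Y=X$ and $D=Z$. We put
\[\varepsilon_{p,q}=(-1)^q\sqrt{-1}^{(p+q)^2},\qquad\text{so that}\qquad\varepsilon_{p+1,q+1}=-\varepsilon_{p,q}.\]
A real $(1,1)$-class is \emph{nef} if it is a limit of K\"ahler classes. It is \emph{big} if it is the sum of a K\"ahler class and the class of a closed positive current.

A \emph{twisted vector bundle} $E=E_0\tw{t}$ consists of a holomorphic vector bundle $E_0$ and a real $(1,1)$-class $t$. Its Chern roots are those of $E_0$ increased by $t$. We write $\P(E)$ for the bundle of one-dimensional quotients of $E_0$, and we call $c_1(\O(1))+t$ its tautological class. The bundle $E$ is \emph{nef}, or \emph{K\"ahler} as in \cite{Lin}, if this class is so. The same definition applies to a coherent sheaf whose projectivization is a manifold. If $E$ is nef and $w$ is K\"ahler, then $E\tw{w}$ is K\"ahler. The bundle of rank $0$ is regarded as K\"ahler.

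We fix a K\"ahler class $w$ on $X$, and a small $\lambda>0$ such that $\eta=\pi^*w-\lambda[D]$ is K\"ahler on $Y$.

\section{Preliminaries on Hodge-Riemann relations}
In this section $M$ is a compact K\"ahler manifold of pure dimension $m$. We use two known theorems.

\begin{theorem}[Dinh-Nguyen \cite{DN}]\label{thm:DN}
Let $w_0,\dots,w_k$ be K\"ahler classes on $M$ and let $p+q+k=m$. If $0\neq b\in H^{p,q}(M)$ and $w_0w_1\cdots w_kb=0$, then
\[\varepsilon_{p,q}\int_Mb\bar b\cdot w_1\cdots w_k>0.\]
\end{theorem}

\begin{theorem}[Cattani-Kaplan-Schmid]\label{thm:descent}
Let $v$ be a product of $k$ nef classes on $M$, let $u$ be a K\"ahler class, and let $y\in H^i(M)$ with $i<m-k$. If $uvy=0$, then $vy=0$.
\end{theorem}

Indeed, the descent lemma (\cite[Lemma 1.16]{CKS}, in the form \cite[Theorem 3.2]{C}), applied $k$ times, shows that $vH^*(M)$ is a Hodge-Lefschetz module of weight $m-k$, polarized by every K\"ahler class. In particular $u$ is injective on $vH^i(M)$ for $i<m-k$.

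The next proposition is also known in substance; compare \cite[Section 8]{Lin}. We need nef factors in (1), so we include the short proof, which is the argument of Bloch-Gieseker.

\begin{proposition}\label{prop:top}
Let $F$ be a K\"ahler twisted vector bundle of rank $r$ on $M$.
\begin{itemize}
\item[(1)] Let $v$ be a product of $k$ nef classes and let $y\in H^i(M)$ with $i+r+k\leq m$. If $c_r(F)vy=0$, then $vy=0$.
\item[(2)] Let $u$ be a K\"ahler class and let $x\in H^{p,q}(M)$ with $p+q+r+k=m$, $k\geq0$. If $c_r(F)u^{k+1}x=0$, then
\[\varepsilon_{p,q}\int_Mx\bar x\cdot c_r(F)u^k\geq0.\]
\end{itemize}
\end{proposition}
\begin{proof}
For $r=0$, (1) is trivial and (2) is classical. Let $r\geq1$.

(1) Let $\xi$ be the tautological class on $\P(F)$. On $\P(F)$ we have $c_r(F)=\xi\theta$, where
\[\theta=\sum_{l=0}^{r-1}(-\xi)^{l}c_{r-1-l}(F).\]
The class $y\theta$ has degree $i+2r-2<\dim\P(F)-k$, and $\xi vy\theta=0$. Theorem \ref{thm:descent} gives $vy\theta=0$. The coefficient of $\xi^{r-1}$ in this class is $\pm vy$, so $vy=0$.

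(2) For $\tau\geq0$ consider the Hermitian form
\[Q_\tau(x,x')=\varepsilon_{p,q}\int_Mx\bar x'\cdot c_r(F\tw{\tau u})u^k\]
on $H^{p,q}(M)$. By (1), with $v=u^k$ and $v=u^{k+2}$, and by the hard Lefschetz theorem, $Q_\tau$ is nondegenerate both on $H^{p,q}(M)$ and on $uH^{p-1,q-1}(M)$. Its signature on the orthogonal complement of the latter subspace is therefore independent of $\tau$. By Serre duality this complement is the kernel of $c_r(F\tw{\tau u})u^{k+1}$. As $\tau\rightarrow\infty$ we have $\tau^{-r}c_r(F\tw{\tau u})\rightarrow u^r$. So $Q_\tau$ is positive definite on the complement for large $\tau$ by the classical Hodge-Riemann relation, and hence also for $\tau=0$.
\end{proof}

\section{A reversed Hodge-Riemann inequality}
We recall the standard facts on the cohomology of a blow-up:
\begin{equation}\label{eq:blowup}
H^*(Y)=\pi^*H^*(X)+j_*H^*(D),\qquad j^*j_*y=-hy,
\end{equation}
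\begin{equation}\label{eq:proj}
\sum_{l=0}^e\rho^*c_l(N)h^{e-l}=0,\qquad\sum_{k\geq0}\rho_*h^{e-1+k}=c(N)^{-1}.
\end{equation}

\begin{lemma}\label{lem:gysin}
Let $a\in H^*(Z)$ satisfy $\iota_*a=0$ and $c_l(N)a=0$ for all $l\geq1$. Then $j_*(h^{e-1}\rho^*a)=0$.
\end{lemma}
\begin{proof}
By (\ref{eq:proj}) we have $h^e\rho^*a=0$. By (\ref{eq:blowup}), the restriction to $D$ of any $z\in H^*(Y)$ has the form $\rho^*\iota^*z_0+hz_1$. Hence
\[\int_Yj_*(h^{e-1}\rho^*a)\cdot z=\int_Dh^{e-1}\rho^*(a\cdot\iota^*z_0)=\int_Za\cdot\iota^*z_0=0.\]
The lemma follows by Poincar\'e duality.
\end{proof}

Let $E$ be a twisted vector bundle on $Y$. Write $R=R(E)$ and $R^l=R\cap H^l(Z)$. By (\ref{eq:proj}),
\[R_D=\bigoplus_{l=0}^{e-1}h^l\rho^*R\]
is a subalgebra of $H^*(D)$. It contains $h$, $\eta|_D$ and the Chern classes of $E|_D$. So it contains the Chern classes of $E\tw{\delta\eta}|_D$ for every $\delta\in\R$. Since $\rho_*R_D=R$, we also have $\zeta(E)\in R$.

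The following proposition is the main step. It makes no assumption on the positivity of $\zeta(E)$.

\begin{proposition}\label{prop:reverse}
Let $E$ be nef of rank $r=e-1+s$, where $s\geq0$. Let $b\in H^{p,q}(Z)$ with $p+q+s+k+1=d$, where $k\geq0$. Suppose that
\begin{itemize}
\item[(a)] $\iota_*(R^{2s}\cdot w^{k+1}b)=0$;
\item[(b)] $R^l\cdot w^{k+1}b=0$ for all $l>2s$.
\end{itemize}
Then
\[\varepsilon_{p,q}\int_Zb\bar b\cdot\zeta(E)\,w^k\leq0.\]
\end{proposition}
\begin{proof}
Fix $\delta>0$ and put $F=E\tw{\delta\eta}$, a K\"ahler bundle. Since $\zeta(F)\rightarrow\zeta(E)$ as $\delta\rightarrow0$, it suffices to prove the inequality for $\zeta(F)$. Put $\gamma=c_r(F)$.

\textbf{A class killed by the Gysin map.} Since $\gamma|_D\in R_D$, we can write
\[\gamma|_D=\sum_{l=0}^{e-1}h^{e-1-l}\rho^*g_l,\qquad g_l\in R^{2s+2l}.\]
Let $a=g_0w^{k+1}b$. By (b),
\begin{equation}\label{eq:target}
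\gamma\cdot\rho^*(w^{k+1}b)=h^{e-1}\rho^*a.
\end{equation}
We have $\iota_*a=0$ by (a), and $c_l(N)a=0$ for $l\geq1$ by (b). Lemma \ref{lem:gysin} gives
\begin{equation}\label{eq:killed}
j_*(h^{e-1}\rho^*a)=0.
\end{equation}

\textbf{Hard Lefschetz on $D$.} For $\epsilon\geq0$ put $w_\epsilon=\pi^*w+\epsilon\eta$, and consider
\[T_\epsilon=-\wedge\gamma w_\epsilon^{k+1}:H^{p,q}(D)\rightarrow H^{p+r+k+1,q+r+k+1}(D).\]
Since $p+q+r+k+1=\dim D$, the source and the target have the same dimension. We claim that $T_0$ is an isomorphism. Suppose that $T_0y=0$. Proposition \ref{prop:top}(1), applied to $F|_D$, gives $\rho^*w^{k+1}\cdot y=0$. Write $y=\sum_{l<e}h^l\rho^*b_l$. Then $w^{k+1}b_l=0$ for all $l$. The degree of $b_l$ is at most $p+q\leq d-k-1$, so $b_l=0$ by the hard Lefschetz theorem on $Z$. This proves the claim.

It follows that $T_\epsilon$ is invertible for small $\epsilon$. Define
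\[y_\epsilon=T_\epsilon^{-1}(h^{e-1}\rho^*a)\in H^{p,q}(D).\]
This class depends continuously on $\epsilon$, and $y_0=\rho^*b$ by (\ref{eq:target}).

\textbf{Hodge-Riemann on $Y$.} Let $\epsilon>0$ be small, so that $w_\epsilon$ is K\"ahler, and put $x_\epsilon=j_*y_\epsilon\in H^{p+1,q+1}(Y)$. By the projection formula and (\ref{eq:killed}),
\[\gamma w_\epsilon^{k+1}x_\epsilon=j_*(T_\epsilon y_\epsilon)=0.\]
Moreover $(p+1)+(q+1)+r+k=n$. So proposition \ref{prop:top}(2) and (\ref{eq:blowup}) give
\[0\leq\varepsilon_{p+1,q+1}\int_Yx_\epsilon\bar x_\epsilon\cdot\gamma w_\epsilon^k=-\varepsilon_{p,q}\int_Dy_\epsilon\bar y_\epsilon\cdot(-h)\gamma w_\epsilon^k.\]
As $\epsilon\rightarrow0$ the last integral tends to $\int_Zb\bar b\cdot\zeta(F)w^k$. This finishes the proof.
\end{proof}

\section{Proof of theorems \ref{thm:main} and \ref{thm:range}}

\begin{proof}[Proof of theorem \ref{thm:main}(1)]
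Let $V\subset H^*(Z)$ be the orthogonal complement of $R=R(E)$ for the Poincar\'e pairing. It is a bigraded $R$-submodule. We have $\iota_*V=0$, because $R$ contains the image of $H^*(X)$.

Suppose that $R^{d-m}\neq H^{d-m}(Z)$ for some $m\geq1$, and take $m$ maximal. Then $V^{d+m}\neq0$, and $V^l=0$ for $l>d+m$. Choose a nonzero $a\in V^{d+m}$ of pure bidegree. Then
\begin{equation}\label{eq:socle}
\iota_*(R^0a)=0,\qquad R^la=0\quad(l>0).
\end{equation}
By the hard Lefschetz theorem, $a=w^mb$ for some nonzero $b\in H^{p,q}(Z)$ with $p+q=d-m$. The equations (\ref{eq:socle}) are the hypotheses of proposition \ref{prop:reverse} with $s=0$ and $k=m-1$. Hence
\[\varepsilon_{p,q}\int_Zb\bar b\cdot\zeta(E)w^{m-1}\leq0.\]
On the other hand $\zeta(E)\in R^2$, so $\zeta(E)w^mb=\zeta(E)a=0$. Since $\zeta(E)$ is K\"ahler, theorem \ref{thm:DN} shows that the same expression is strictly positive. This is a contradiction.

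So $H^{d-m}(Z)\subset R$ for all $m\geq1$. Then also $H^{d+m}(Z)=w^mH^{d-m}(Z)\subset R$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(2)]
Let $p<d$ and $k=d-p-1$. Suppose that $\iota^*H^{p,0}(X)\neq H^{p,0}(Z)$. For $\epsilon>0$ put $\gamma_\epsilon=c_{e-1}(E\tw{\epsilon\eta})$ and $w_\epsilon=\pi^*w+\epsilon\eta$, and consider
\[\Phi_\epsilon:H^{p,0}(Z)\rightarrow H^{n,n-p}(Y),\qquad b\mapsto\gamma_\epsilon w_\epsilon^{k+1}j_*\rho^*b.\]
The target is dual to $H^{0,p}(Y)=\pi^*H^{0,p}(X)$, and the pairing of $\Phi_\epsilon(b)$ with $\pi^*z$ depends on $z$ only through $\iota^*z$. Hence
\[\rk\Phi_\epsilon\leq\dim\iota^*H^{0,p}(X)<\dim H^{p,0}(Z).\]
Fix a norm on $H^{p,0}(Z)$ and choose a unit vector $b_\epsilon\in\ker\Phi_\epsilon$. Proposition \ref{prop:top}(2), applied to $j_*\rho^*b_\epsilon\in H^{p+1,1}(Y)$, gives
\[\varepsilon_{p,0}\int_D\rho^*(b_\epsilon\bar b_\epsilon)\cdot(-h)\gamma_\epsilon w_\epsilon^k\leq0.\]
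Let $b$ be a limit point of $b_\epsilon$ as $\epsilon\rightarrow0$. Then $b\neq0$ and
\begin{equation}\label{eq:forms}
\varepsilon_{p,0}\int_Zb\bar b\cdot\zeta(E)w^k\leq0.
\end{equation}
Let $\beta$ be the holomorphic form representing $b$, and let $\omega$ be a K\"ahler form representing $w$. Then $\varepsilon_{p,0}\,\beta\wedge\bar\beta\wedge\omega^k$ is a nonzero closed semipositive $(d-1,d-1)$-form. Its pairing with a K\"ahler class is positive, and its pairing with a closed positive current is nonnegative. Since $\zeta(E)$ is big, this contradicts (\ref{eq:forms}).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:range}]
Let $V$ be the orthogonal complement of $S$. It is a bigraded $R(E)$-submodule with $\iota_*V=0$. We have $H^*(Z)=S\oplus V$, and the Poincar\'e pairing is nondegenerate on $V$.

Suppose that $V^{d-m}\neq0$ for some $m>s$, and take $m$ maximal. Then $V^l=0$ for $l>d+m$. Choose a nonzero $b\in V^{d-m}$ of pure bidegree $(p,q)$, and put $k=m-s-1$. We have
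\[R^l\cdot w^{k+1}b\subset V^{d+m+l-2s}.\]
So $b$ satisfies the hypotheses of proposition \ref{prop:reverse}, and $\varepsilon_{p,q}\int_Zb\bar b\cdot\zeta(E)w^k\leq0$. But $\zeta(E)\in R^{2s+2}$, so $\zeta(E)w^{k+1}b=0$. As $\zeta(E)w^k$ is a product of $m$ K\"ahler classes, this contradicts theorem \ref{thm:DN}.
\end{proof}

\section{Proof of theorems \ref{thm:ideal} and \ref{thm:deg} and of the corollaries}
The subalgebras in theorems \ref{thm:ideal} and \ref{thm:deg} are defined over $\Q$, so it suffices to work with complex coefficients.

Suppose that $\I_Z\tw{t}$ is nef. For $s\geq0$ put
\[E_s=\O_Y^{\oplus(e-1+s)}\tw{\pi^*t-[D]}.\]
This twisted bundle is nef. The algebra $R(E_s)$ is generated by the image of $H^*(X)$ and the Chern classes of $N$, or equivalently those of $Z$. The twisted form of (\ref{eq:proj}) says that $\Sigma_k=\rho_*(t+h)^{e-1+k}$ is the part of degree $2k$ of $c(N\tw{-t})^{-1}$. Writing $-h=t-(t+h)$, we obtain
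\begin{equation}\label{eq:segre}
\zeta(E_s)=t\,\Sigma_s-\Sigma_{s+1}.
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:ideal}]
We have $\Sigma_0=1$ and $\Sigma_1=et-c_1(N)$. So (\ref{eq:segre}) gives $\zeta(E_0)=c_1(N)-(e-1)t$. Apply theorem \ref{thm:main} to $E_0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:proj}]
The sheaf $\I_Z(t)$ is globally generated, and $\det N=K_Z\otimes\O(n+1)$. Apply theorem \ref{thm:ideal}(1).
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:fano}]
The class $c_1(Y)=\pi^*c_1(X)-(e-1)[D]$ is K\"ahler. So $\I_Z\tw{t}$ is nef for
\[t=\frac{c_1(X)-\epsilon w}{e-1}\]
when $\epsilon>0$ is small. By adjunction $\zeta=c_1(K_Z)+\epsilon w$. If $K_Z$ is nef, then $\zeta$ is K\"ahler, which gives (1). If $Z$ is not uniruled, then $K_Z$ is pseudoeffective by \cite{BDPP}, so $\zeta$ is big. By Kodaira vanishing $H^{p,0}(X)=H^{p,0}(Y)=0$ for $p>0$, which gives (2).
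\end{proof}

\begin{proof}[Proof of corollary \ref{cor:range}]
We have $2e\leq d-e$. By Barth's theorem $Z$ is connected and each $c_l(N)$ is a multiple of $H^l$, so the numbers $\sigma_k$ are defined. The algebra $R(E_s)$ is generated by $H$, and the Poincar\'e pairing is nondegenerate on it. By (\ref{eq:segre}), $\zeta(E_s)=(t\sigma_s-\sigma_{s+1})H^{s+1}$ is a product of K\"ahler classes. Theorem \ref{thm:range} gives surjectivity. Injectivity holds because $H^d\neq0$ on $Z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:deg}]
At a point where $\phi$ has a kernel of dimension at least $2$, all maximal minors vanish to order at least $2$. Since they generate the ideal of a submanifold, there is no such point. So near a point of $Z$ we can write $\phi=\mathrm{id}\oplus f$, where $f=(f_1,\dots,f_e):\O\rightarrow\O^{\oplus e}$ is given by local coordinates cutting out $Z$.

This local form shows the following. The sheaves $L=\ker(\phi|_Z)$ and $C=\coker(\phi|_Z)$ are vector bundles of ranks $1$ and $e$, and the derivative of $\phi$ identifies $N\otimes L$ with $C$. The space $\P(\coker\phi)$ is given locally by $\sum f_ly_l=0$, so it is a manifold. The saturation of the image of $\pi^*\phi$ is a subbundle of $\pi^*B$, and the quotient $Q$, of rank $e-1$, fits into an exact sequence
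\begin{equation}\label{eq:Q}
0\rightarrow\O_D(D)\otimes\rho^*L\rightarrow\rho^*C\rightarrow Q|_D\rightarrow0.
\end{equation}

Put $E=Q\tw{t}$. The surjection $\pi^*\coker\phi\rightarrow Q$ defines a map $\P(Q)\rightarrow\P(\coker\phi)$ compatible with the tautological classes. So $E$ is nef. Since $c(C)=c(B)c(L)c(A)^{-1}$, the sequence (\ref{eq:Q}) shows that $R(E)$ is contained in the algebra generated by the image of $H^*(X)$ and $c_1(L)$.

It remains to compute $\zeta(E)$. Put $\mu=-c_1(L)-t|_Z$. By (\ref{eq:Q}),
\[(-h-\rho^*\mu)\,c_{e-1}(E|_D)=\rho^*c_e(C\tw{t}),\qquad\rho_*c_{e-1}(E|_D)=1.\]
Therefore $\zeta(E)=\mu+\rho_*\rho^*c_e(C\tw{t})$. The second term is zero if $e\geq2$. If $e=1$ it is nef, because then $\coker\phi=\iota_*C$. In both cases $\zeta(E)$ is K\"ahler, and theorem \ref{thm:main}(1) applies.
\end{proof}

\begin{remark}\label{rem:sommese}
Let $Z$ be the zero locus of a transverse section of an ample vector bundle $B$ of rank $e$. Take $A=\O_X$ and $t=-\epsilon w$ with $\epsilon>0$ small. Then $L$ is trivial and $B\tw{t}$ is nef, so theorem \ref{thm:deg} shows that $H^i(X)\rightarrow H^i(Z)$ is surjective for $i<d$. It is injective for $i\leq d$ by proposition \ref{prop:top}(1), since $\iota_*\iota^*$ is multiplication by $c_e(B)$. This proves the theorems of Lefschetz and Sommese in this case, with rational coefficients.
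\end{remark}

\section{Examples}

\begin{example}[The constant is optimal]\label{ex:sharp}\upshape
Let $d,e\geq2$ and $X=\P^2\times\P^{d+e-2}$. Let $Z$ be the intersection of general divisors of bidegrees $(3,0)$ and $(0,1)$ with $e-2$ general divisors of bidegree $(3,1)$. Let $t$ be the class of bidegree $(3,1)$. Then $\I_Z(3,1)$ is globally generated and $c_1(N)=(e-1)t$. So $c_1(N)-ct$ is K\"ahler for every $c<e-1$. But $Z$ maps onto a smooth plane cubic, so $H^{1,0}(Z)\neq0$, while $H^1(X)=0$. Both conclusions of theorem \ref{thm:ideal} fail.
\end{example}

\begin{example}[Segre varieties]\label{ex:segre}\upshape
These are cut out by quadrics, so we take $t=2H$. For $\P^1\times\P^2\subset\P^5$ the class $\zeta$ has bidegree $(2,1)$ and is ample. The space $H^2(Z)$ has the basis $H,c_1(Z)$, so the Chern classes are needed in theorem \ref{thm:ideal}. For $\P^2\times\P^2\subset\P^8$ we have $e=4$ and $c_1(N)=6H$, so $\zeta=0$. Here $c_1(Z)=3H$ and $b_2(Z)=2$. Thus `ample' cannot be replaced by `nef' in corollary \ref{cor:proj}.
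\end{example}

\begin{example}[Finite coefficients]\label{ex:reye}\upshape
Let $X=\mathrm{Gr}(2,4)$, with tautological subbundle $U$ and Pl\"ucker class $H$. A general web of quadrics in $\P^3$ gives a map $\phi:S^2U\rightarrow\O_X^{\oplus4}$. Its degeneracy locus $Z$ is a Reye congruence, which is a smooth Enriques surface \cite{Co}. The blow-up of $X$ along $Z$ is the Fano fourfold considered by Kuznetsov \cite{K}.

The maximal minors of $\phi$ generate $\I_Z(3)$, and $\det N=K_Z\otimes\O(4)$. So for $t=3H$ we have $\zeta=H$, and theorem \ref{thm:ideal}(1) applies. However $X$ is simply connected and $\pi_1(Z)=\Z/2$. So the nonzero class in $H^1(Z,\Z/2)$ is not generated by Chern classes and classes from $X$. By Sommese's theorem with integer coefficients \cite[Theorem 7.1.1]{L}, $Z$ is not the zero set of any section of an ample vector bundle of rank $2$.
\end{example}

\begin{example}[Uniruled centers]\upshape
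Let $C\subset\P^3$ be a smooth intersection of two quadrics. The blow-up of $\P^3\times\P^1$ along $Z=C\times\P^1$ is Fano, and $H^{1,0}(Z)\neq0$. So the hypothesis on $Z$ in corollary \ref{cor:fano}(2) is necessary.
\end{example}

We end with two limitations. First, theorem \ref{thm:ideal} has no injectivity counterpart, since its hypotheses are preserved when a point of $X\setminus Z$ is blown up. Second, our proof uses the smoothness of $Z$, whereas the theorems of Lefschetz and Sommese do not. We do not know whether the conclusion of theorem \ref{thm:ideal}(1) holds in degrees $i<d$ for singular local complete intersections.

\end{document}
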